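\documentclass[preprint,3p,number]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newproof{pf}{Proof}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\begin{frontmatter}
\title{Exact nodal domain counts for non-separable integrable billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the nodal domains of the standard Dirichlet eigenfunctions of the three integrable triangles. For the right-angled isosceles triangle, the number of domains $\nu_{m,n}$ is given in closed form by the even continued fraction of $m/n$. This proves the recursion conjectured by Aronovitch, Band, Fajman and Gnutzmann. For the symmetric modes of the equilateral triangle, an exact recursion of Euclidean type determines every count. For the hemiequilateral triangle, we find the exact first difference, which grows as $3n^2/4$ rather than as the previously estimated $n^2+1$. The difference equations that Samajdar and Jain inferred from numerical data follow as corollaries. We also prove that the normalised nodal count of the isosceles triangle has a limiting distribution, which has no atoms and has support $[0,(2-\sqrt2)/\pi]$.
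\end{abstract}
\end{frontmatter}

\section{Introduction}

The nodal lines of a separable billiard form a grid, and its domains can be counted one coordinate at a time. Without separability, the crossings of the grid open up, and the count depends on how distant avoided crossings fit together. This is so even for the triangles with angles $(45,45,90)$, $(60,60,60)$ and $(30,60,90)$, whose eigenfunctions are short trigonometric sums. These triangles are the natural first test of how far the nodal statistics of Blum, Gnutzmann and Smilansky \cite{bgs} extend beyond separable systems.

For the right-angled isosceles triangle, Aronovitch, Band, Fajman and Gnutzmann \cite{abfg} gave a counting algorithm and conjectured a recursion, which they checked on $10^5$ states. They left open whether the normalised count has a limiting distribution, and observed peaks that seemed to sharpen into delta functions. An explicit distribution was later put forward in \cite{jbj}. Samajdar and Jain \cite{sj1,sj2} found difference equations for the counts of all three triangles, and further separable billiards were added in \cite{msj}; see \cite{rmp} for a review. For the triangles, these equations rest on tables of computed counts, and we know of no earlier proof. Moreover, the formulae obtained from them contain undetermined functions, and the hemiequilateral difference was only estimated.

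Here we prove the equations for all three triangles. For the isosceles triangle and the symmetric equilateral modes, we determine the counts completely. We also settle the question of the limiting distribution raised in \cite{abfg}.

Two of our tools are borrowed. Lemma~\ref{count} rests on the degree-zero case of the K\"unneth formula for persistence barcodes \cite{pss}, which was applied to eigenfunctions in \cite{pps}; we prove the case we need. Reading a nodal pattern from the signs along auxiliary lines is the checkerboard argument of Stern (see \cite{bh}), which is also used in \cite{abfg}.

\section{General mathematical formulation}

The eigenfunctions of the right-angled isosceles triangle $0<y<x<\pi$ are
\begin{equation}
\psi_{m,n}=\sin mx\,\sin ny-\sin nx\,\sin my,\qquad m>n\ge1,
\label{iso}
\end{equation}
with energy $m^2+n^2$. Let $\nu_{m,n}$ be the number of nodal domains of $\psi_{m,n}$.

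For the equilateral triangle, we work in the plane $x_1+x_2+x_3=0$, read indices modulo 3, and put $y_j=(x_{j+1}-x_{j+2})/3$. The modes of ${\cal D}=\{x_1>0,\ x_2>0,\ x_3>-\pi\}$ are the real and imaginary parts of
\begin{equation}
\psi^c_{m,n}+\mathrm{i}\psi^s_{m,n}=\sum_{j=1}^3\sin(nx_j)\,e^{\mathrm{i}(2m-n)y_j}
=\frac{\mathrm{i}}{2}\det\big(e^{2\mathrm{i}my_j},\,e^{2\mathrm{i}ny_j},\,1\big)_{j=1,2,3}.
\label{equi}
\end{equation}
The quantum numbers are those of \cite{sj2}. The modes $\psi^c$ and $\psi^s$ are respectively even and odd about the altitude $x_1=x_2$. Let $\nu^c_{m,n}$ count the domains of $\psi^c_{m,n}$ in $\cal D$. Let $\nu^s_{m,n}$ count those of $\psi^s_{m,n}$ in one half of $\cal D$, which is the hemiequilateral triangle. The determinant shows that
\begin{equation}
\nu^c_{m,n}=\nu^c_{n,m}=\nu^c_{m,m-n}.
\label{sym}
\end{equation}
Apart from the ground state $(2,1)$, it therefore suffices to take $m>2n$.

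If $\gcd(m,n)=d$, the pattern consists of $d^2$ copies of that of $(m/d,n/d)$. For \eqref{iso} with $m+n$ even, one also has $\nu_{m,n}=2\nu_{(m+n)/2,(m-n)/2}$ \cite{abfg}. These tiling rules reduce every state to those considered below.

We write $[\,\cdot\,]$ for 1 if the enclosed statement is true and 0 otherwise. We put $\Delta_k\nu_{m,n}=\nu_{m+k,n}-\nu_{m,n}$ and
\begin{equation}
\tau(M)=\Big\lceil\frac{(M+1)(M+2)}{6}\Big\rceil\qquad(M\ge0).
\end{equation}
For $n/2<m<2n$ with $m\ne n$, define
\begin{equation}
\mu(m,n)=\begin{cases}\tau(2n-m), & m>n,\\[2pt]
\tau(2n-m)-\binom{n-m+1}{2}-2\,[\,m\equiv1,\ n\equiv2 \ (\mathrm{mod}\ 3)\,], & m<n.\end{cases}
\label{mu}
\end{equation}

\begin{theorem}\label{main}
Let $m$ and $n$ be coprime positive integers.

\textup{(i)} Let $m>n$ and let $m+n$ be odd. Starting from $r_{-1}=m$ and $r_0=n$, divide with even quotients,
\[
r_{i-1}=2q_ir_i+\chi_{i+1}r_{i+1},\qquad \chi_{i+1}=\pm1,\quad 0<r_{i+1}<r_i,
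\]
until $r_\kappa=1$. Then
\begin{equation}
\nu_{m,n}=\frac{n(m-n)+m+n+\kappa}{4}+\frac12\sum_{\substack{1\le i\le\kappa\\ \chi_i=+1}}r_i\,(r_{i-1}-r_i).
\label{closed}
\end{equation}

\textup{(ii)} Let $m>2n$. Then $\nu^c_{m,1}=1+\tau(m-2)$, and $\nu^c_{m,2}=2+\tau(m-4)$ if $m\equiv1\pmod 6$. In every other case, let $m'$ be the unique integer in $(n/2,2n)$ congruent to $m$ or to $n-m$ modulo $3n$. Then
\begin{equation}
\nu^c_{m,n}=\tau(m-2n)+\mu(m',n)+\nu^c_{\max(m',n),\,|m'-n|}.
\label{rec}
\end{equation}

\textup{(iii)} Let $m>2n$. Put $\alpha=3$ if $3\mid m+n$, and $\alpha=1$ otherwise. Then
\begin{equation}
\Delta_{3n}\nu^s_{m,n}=\frac{3n(n+1)}{4}+\frac{\alpha}{2}\Big\lceil\frac n2\Big\rceil.
\label{hemi}
\end{equation}
\end{theorem}

The three parts are proved in Sections~\ref{s:iso}, \ref{s:equi} and \ref{s:hemi}. The last pair in \eqref{rec} again satisfies the hypothesis of (ii) and has a smaller second entry, so the recursion terminates. The difference equations of \cite{sj2} are an immediate consequence.

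\begin{corollary}
Under the respective hypotheses of Theorem~\ref{main},
\[
\Delta_{2n}\nu_{m,n}=\tfrac12 n(n+1),\qquad \Delta^2_{3n}\nu^c_{m,n}=3n^2,\qquad \Delta^2_{3n}\nu^s_{m,n}=0.
\]
\end{corollary}
\begin{pf}
Adding $2n$ to $m$ changes neither $\kappa$ nor the sum in \eqref{closed}. Adding $3n$ does not change $m'$, and on each residue class modulo 3 the function $\tau$ is a quadratic with leading coefficient $1/6$. The last equation follows from \eqref{hemi}. \qed
\end{pf}

Now order all the states \eqref{iso} by energy, and let $E_j$ and $\nu_j$ be the energy and the count of the $j$th state. The following theorem is proved in the Appendix.

\begin{theorem}\label{limit}
Fix $\lambda>0$. As $E\to\infty$, the distribution of $\nu_j/j$ over the states with $E\le E_j\le(1+\lambda)E$ converges weakly. The limit is the law of the continuous function \eqref{profile} of a uniformly distributed angle. It has no atoms, and its support is $[0,(2-\sqrt2)/\pi]$.
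\end{theorem}

Thus the peaks seen in \cite{abfg} do not become delta functions. The peaks at $2/\pi$ and $2\sqrt2/\pi$ announced in the abstract of \cite{jbj} lie outside the support, so they cannot belong to the limit law of $\nu_j/j$.

We shall use two standard facts about solutions of $-\nabla^2u=Eu$.
\begin{itemize}
\item[(F1)] If $u\ne0$ in a bounded domain $\Omega\subset\Omega'$ and $u=0$ on $\partial\Omega$, then $E=\lambda_1(\Omega)\ge\lambda_1(\Omega')$. Here $\lambda_1$ is the lowest Dirichlet eigenvalue.
\item[(F2)] Near a zero of order $k$, the nodal set bounds $2k$ sectors of opening $\pi/k$ and alternating sign \cite{cheng}. In particular, suppose that two sides of a polygon meet there at an angle smaller than $\pi/k$ and carry the same strict sign. Then $u$ has that sign between them near the corner.
\end{itemize}

\section{Non-separable billiards}

\subsection{The right-angled isosceles triangle}\label{s:iso}

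Let $m$ and $n$ be as in Theorem~\ref{main}(i), and put $p=m-n=2K+1$. On $(0,\pi)$, write
\[
\sin nx+\mathrm{i}\sin mx=\rho(x)\,e^{\mathrm{i}\pi\theta(x)},\qquad \rho>0,
\]
with $\theta$ continuous. Then $\theta$ extends continuously to $[0,\pi]$, and
\begin{equation}
\psi_{m,n}=\rho(x)\rho(y)\sin\pi\big(\theta(x)-\theta(y)\big).
\label{phase}
\end{equation}
We first describe the turning points of $\theta$. Let $j_k$ be the distance from $kn$ to $p\Z$. Let $e_k$ be the number of multiples of $p$ strictly between $kn$ and $(k+1)n$.

\begin{lemma}\label{turn}
There are points $0=X_0<\dots<X_p=\pi$ between which $\theta$ is strictly monotone, with maxima at even $k$ and minima at odd $k$. Moreover,
\[
\theta(X_k)=h_k+(-1)^k\omega(j_k),\qquad h_k\in\Z,\qquad h_{k+1}=h_k-(-1)^ke_k,
\]
where $\omega:\{0,\dots,K\}\to(0,\frac12)$ is strictly decreasing.
\end{lemma}
\begin{pf}
Let $g(v)$ be the continuous argument of $n\cos v+\mathrm{i}m\sin v$ with $g(0)=0$. We have $g'\le m/n$, with equality only on $\pi\Z$. Hence $\Lambda(v)=(mv-ng(v))/\pi$ is strictly increasing. It is also odd, and $\Lambda(v+\pi)=\Lambda(v)+p$.

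The derivative $\theta'$ has the sign of $m\cos mx\sin nx-n\sin mx\cos nx$. This is the sign of $\sin(g(nx)-mx)=-\sin(\pi\Lambda(nx)/n)$. The turning points are therefore given by $\Lambda(nX_k)=kn$. It follows that $v=nX_k$ is at distance $\Lambda^{-1}(j_k)$ from $\pi\Z$, and that
\[
\tan\pi\theta(X_k)=(-1)^k\,\frac{\sin g(v)}{\sin v}=\frac{(-1)^k\,m}{\sqrt{n^2\cos^2v+m^2\sin^2v}},
\]
with limits taken at the endpoints. This gives $\omega$. Finally, $\theta$ crosses a half-integer exactly at the interior zeros of $\sin nx$, and $e_k$ of these lie between $X_k$ and $X_{k+1}$. \qed
\end{pf}

We call $j_k$ the \emph{label} and $h_k$ the \emph{height} of $X_k$. Since $k$ and $p-k$ have opposite parity, each label $j\in\{0,\dots,K\}$ belongs to exactly one minimum. Let $u_j=h-\omega(j)$ be its value. These values are distinct.

The \emph{barrier} $U_j$ is the least value of $\max\theta$ over an interval joining this minimum to a lower point. For the global minimum, put $U_j=\max_{[0,\pi]}\theta$. Every barrier is the value at a maximum, so
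\[
U_j=h+\ell_j+\omega(\sigma_j)
\]
for an integer $\ell_j\ge0$ and a label $\sigma_j$. Both $\ell_j$ and $\sigma_j$ are determined by the labels and heights alone.

\begin{lemma}\label{count}
We have $\nu_{m,n}=\sum_{j,j'=0}^{K}N_{jj'}$, where
\[
N_{jj'}=1+\min\big(\ell_j-[\sigma_j>j'],\ \ell_{j'}-[\sigma_{j'}>j]\big).
\]
\end{lemma}
\begin{pf}
Since $m+n$ is odd, $\theta(x)+\theta(\pi-x)$ is a constant integer $c$. Put $G(x,y)=\theta(x)+\theta(y)-c$ on $[0,\pi]^2$, and let $\sharp$ denote the number of connected components. Replacing $y$ by $\pi-y$ in \eqref{phase} gives $2\nu_{m,n}=\sharp\{G\notin\Z\}$.

The function $G$ is odd under the half-turn of the square. Its range is $[-D,D]$, where $D=\max\theta-\min\theta$. As the square is simply connected, the Mayer--Vietoris sequence gives
\[
\sharp\{k-1<G<k\}=\sharp\{G<k\}+\sharp\{G>k-1\}-1.
\]
Summing over $-\lceil D\rceil<k\le\lceil D\rceil$ and using the half-turn, we obtain
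\begin{equation}
\nu_{m,n}=\sum_{-\lceil D\rceil<k\le\lceil D\rceil}\sharp\{G<k\}-\lceil D\rceil.
\label{mv}
\end{equation}

For the moment, regard the barrier of the global minimum as infinite. We claim that the components of $\{G<k\}$ correspond to the pairs $(j,j')$ with
\begin{equation}
u_j+u_{j'}<k+c\le\min(U_j+u_{j'},\ u_j+U_{j'}).
\label{pairs}
\end{equation}
Indeed, a point minimising $G$ on a component is a pair of minima of $\theta$. It satisfies \eqref{pairs}, since otherwise one coordinate could be moved to a lower point within the component. Conversely, assume \eqref{pairs}, and let $J_j$ be the component of $\{\theta<U_j\}$ containing the minimum with label $j$. Then $G\ge k$ on the relative boundary of $J_j\times J_{j'}$. The pair is the only minimiser of $G$ in this rectangle, and hence in its component. This proves the claim.

The pair in which both entries are the global minimum contributes $2\lceil D\rceil$ to the sum in \eqref{mv}. Restoring the finite barrier reduces this to $\lceil D\rceil$ and affects no other pair. Thus $\nu_{m,n}$ is the total number of solutions $(j,j',k)$ of \eqref{pairs}. Since $\omega$ is decreasing and $0<\omega<\frac12$, the pair $(j,j')$ has $N_{jj'}$ solutions. \qed
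\end{pf}

Every admissible pair other than $(2,1)$ falls under exactly one of the following three cases. They are the three branches of the classical tree of Pythagorean triples \cite{romik}.

\begin{lemma}\label{steps}
We have $\nu_{2,1}=1$ and
\[
\nu_{m,n}=\begin{cases}
\nu_{m-2n,\,n}+\frac12n(n+1), & \textup{(A)}\quad m>3n,\\[2pt]
\nu_{n,\,m-2n}+(K+1)^2-\frac12(m-2n)(m-2n+1), & \textup{(B)}\quad 2n<m<3n,\\[2pt]
\nu_{n,\,2n-m}+(K+1)^2, & \textup{(C)}\quad m<2n.
\end{cases}
\]
\end{lemma}
\begin{pf}
The pair $(2,1)$ is the ground state. In each case, let $n'$, $p'$ and $K'$ refer to the smaller pair.

Call two consecutive interior turning points a \emph{fold} if they have equal heights and their values lie strictly between the values of their two neighbours. The barrier of the minimum of a fold is the maximum of that fold. Deleting a fold from the sequence of turning values changes no other barrier.

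(C) Here $p'=p$ and $n'=n-p$. The labels agree, and each $e_k$ is larger by one than for the smaller pair. All maxima therefore rise by one relative to the minima. Each $\ell_j$ increases by one, and so does each of the $(K+1)^2$ numbers $N_{jj'}$.

(A) Here $n'=n$ and $p=p'+2n$. For $0\le i<n$, compare the multiples of $n$ in $[ip,(i+1)p]$ with those in $[ip',(i+1)p']$. The labels agree, except that two consecutive points are inserted in the middle. Their labels exceed $K'$ and add up to $p-n$. They form a fold, because each neighbour has either a different height or a smaller label. Deleting these folds leaves the labels and heights of the smaller pair.

The new labels $K'<j\le K'+n$ thus have $\ell_j=0$ and $\sigma_j=p-n-j$. One new and one old label give $N_{jj'}=0$. Two new labels give $N_{jj'}=[\,j+j'\ge p-n\,]$, and these terms add up to $n(n+1)/2$.

(B) Here $n=p-n'$ and $p=p'+2n'$, so $j_k$ is also the distance from $kn'$ to $p\Z$. We have $e_0=e_{p-1}=0$. For the other $k$, we have $e_k=0$ if $kn'$ and $(k+1)n'$ straddle a multiple of $p$, and $e_k=1$ otherwise. Each straddling pair has labels $j$ and $n'-j$ with $0<j<n'$. It is flanked by steps with $e_k=1$, so it is a fold.

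The endpoint $X_p$ is a minimum with label 0. Its neighbour has label $n'$ and the same height, and the next minimum is lower. Thus all the labels $0\le j<n'$ have $\ell_j=0$ and $\sigma_j=n'-j$. The endpoint $X_0$ is lower than $X_2$, so neither endpoint affects another barrier.

Delete the folds and both endpoints. The remaining points correspond to the multiples of $n'$ in the intervals $[ip+n',(i+1)p-n']$, which have length $p'$. Their labels are those of the smaller pair increased by $n'$. A step of size $e$ of the smaller pair is replaced by steps $1,0,1,\dots,0,1$ with $e$ zeros, and so has total size $e+1$. Maxima and minima are interchanged, which by the symmetry $k\mapsto p'-k$ merely reverses the sequence. Hence each old $\ell_j$ increases by one, and each old $\sigma_j$ by $n'$.

Each pair of old labels therefore gains one. A new and an old label give $N_{jj'}=1$. Two new labels give $[\,j+j'\ge n'\,]$. As $K=K'+n'$, the total increase is
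\[
(K'+1)^2+2n'(K'+1)+\tfrac12n'(n'-1)=(K+1)^2-\tfrac12n'(n'+1).
\]
This completes the proof. \qed
\end{pf}

To prove Theorem~\ref{main}(i), consider $\nu_{m,n}-\frac14\big(n(m-n)+m+n\big)$, which vanishes at $(2,1)$. By Lemma~\ref{steps}, it exceeds its value at the smaller pair by
\[
0\ \text{ in case (A)},\qquad \tfrac14+\tfrac12n'(n-n')\ \text{ in case (B)},\qquad \tfrac14\ \text{ in case (C)}.
\]
A division with even quotient consists of some steps (A), followed by one step (B) if $\chi=+1$ or one step (C) if $\chi=-1$. Once $n=1$, only steps (A) remain. Summing gives \eqref{closed}.

For example, $(38,13)$ has remainders $12,11,\dots,1$, and only $\chi_1$ is positive. Hence $\nu_{38,13}=97+6=103$, as tabulated in \cite{sj2}.

\begin{corollary}
The recursion conjectured in \cite{abfg} for the number $I_{m,n}$ of nodal loops holds for all non-tiling states.
\end{corollary}
\begin{pf}
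Write $k=K$. It is known that $\nu_{m,n}=1+\frac12(m+n-3)+I_{m,n}$ \cite{abfg}, so $I_{m,n}=\nu_{m,n}-n-k$. Put $\tilde I(n,k,l)=I_{m,n}+lk(n-1)$. Substitution in Lemma~\ref{steps} shows that $\tilde I$ vanishes if $n=1$ or $k=0$, and that
\[
\tilde I(n,k,l)=\begin{cases}
\tilde I(n,k-n,l)+(l+\frac12)(n^2-n), & \text{(A)}\\[2pt]
\tilde I(2k-n+1,n-k-1,l+1)+(l+\frac12)(2k^2+n^2-n-2nk+k)+\frac k2, & \text{(B)}\\[2pt]
\tilde I(n-2k-1,k,l)+lk+(2l+1)k^2. & \text{(C)}
\end{cases}
\]
Grouping consecutive steps (A), and consecutive steps (C), gives the recursion of \cite{abfg}. \qed
\end{pf}

\subsection{The equilateral triangle}\label{s:equi}

Let $m$ and $n$ be coprime, with $m>n/2$ and $m\neq n$, and put $t=(2m-n)/3n>0$. The lines $nx_j\in\pi\Z$ cut the plane into triangular \emph{cells}, of which $n^2$ lie in $\cal D$. In a cell, write
\[
nx_j=\pi k_j+\epsilon a_j,\qquad k_j\in\Z,\quad \epsilon=\pm1,\quad k_1+k_2+k_3=-\epsilon,
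\]
where $a$ ranges over $T=\{a_j>0,\ a_1+a_2+a_3=\pi\}$. Adjacent cells have opposite $\epsilon$. Edge $j$ is the side $a_j=0$, and $P_j$ is the opposite vertex. Define
\begin{equation}
b_j=\beta_j+t(a_{j+1}-a_{j+2}),\qquad \beta_j=\epsilon\pi(t+1)(k_{j+1}-k_{j+2}).
\label{b}
\end{equation}
Since $k_{j+1}-k_{j+2}\equiv k_j+1\pmod2$, Eq.~\eqref{equi} becomes
\begin{equation}
\psi^c=-\epsilon C,\quad \psi^s=-S,\qquad C=\sum_j\sin a_j\cos b_j,\quad S=\sum_j\sin a_j\sin b_j.
\label{CS}
\end{equation}
We scale lengths so that $|\nabla a_j|=1$. Then $C$ and $S$ have eigenvalue $1+3t^2$. Also $\lambda_1(T)=4$, with ground state $\sum_j\sin2a_j$. From \eqref{b},
\begin{equation}
b_{j+1}-b_{j+2}=-\pi-\frac{2\pi\epsilon k_j(m+n)}{n}-3ta_j.
\label{bdiff}
\end{equation}
In particular, $b_1-b_2$ is constant on edge 3, where
\begin{equation}
C+\mathrm{i}S=2\sin a_1\,\cos\frac{b_1-b_2}{2}\;e^{\mathrm{i}(b_1+b_2)/2}.
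\label{edge}
\end{equation}
Call the edge \emph{null} if the cosine vanishes. By \eqref{bdiff} this means $n\mid k_3$, so the null edges in $\overline{\cal D}$ are those on $\partial\cal D$. Here and below, a statement about one index also holds after a cyclic permutation.

Extend the coordinates $a$ and $b$ of a cell affinely to the plane. A \emph{centre} of the cell is a point $z$, not necessarily in $T$, with $b(z)\in2\pi\Z^3$. Put $\delta=\pi/3t$.

\begin{lemma}\label{sea}
The following hold in each closed cell.

\textup{(a)} The set $\{C<0\}$ is connected. It is empty exactly when some centre, necessarily unique, has $|a_j(z)|\le\delta$ for all $j$.

\textup{(b)} The components of $\{C>0\}$ that meet no edge correspond to the centres with $a_j(z)\ge\delta$ for all $j$.

\textup{(c)} Some component of $\{C>0\}$ meets both edges 2 and 3 exactly when, for some centre $z$, the vector $b(P_1)-b(z)$ lies in the rhombus $\{|b_1-b_2|<\pi,\ |b_1-b_3|<\pi\}$.
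\end{lemma}
\begin{pf}
Put $g_j=2\cos\frac{a_j}{2}\sin\frac{a_{j+1}}{2}\sin\frac{a_{j+2}}{2}$. Then $\sin a_j=g_{j+1}+g_{j+2}$, and so
\begin{equation}
C=\sum_jg_j\,(\cos b_{j+1}+\cos b_{j+2}).
\label{gj}
\end{equation}
Surround each centre by the hexagon $H=\{|b_j-b_j(z)|<\pi\text{ for all }j\}$. The rest of the plane consists of triangles on which $b_j\equiv\pi\pm c_j\pmod{2\pi}$, with $c_j\ge0$ and $\sum c_j=\pi$. By \eqref{gj}, $C<0$ on the part of $T$ outside the hexagons.

Fix a hexagon meeting $T$, and measure $b$ from its centre, so that $b_{j+1}-b_{j+2}=3t(a_j(z)-a_j)$. We study the convex polygon $H\cap T$.

\emph{Sides.} The sides on $\partial H$ are negative. By \eqref{edge}, a side on edge $j$ has the sign of $\delta-|a_j(z)|$. If $|a_2(z)|$ and $|a_3(z)|$ are at most $\delta$, then $b(P_1)$ lies in the closure of the rhombus in (c), and so $P_1\in\overline H$. If both inequalities are strict, then $P_1\in H$. Any two non-negative sides are therefore adjacent. Hence the positive sides are consecutive, and so are the negative sides.

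\emph{Corners.} At a vertex of $H$, say $b=(\pi,-\pi,0)$, we have $C=-2g_3$. This vanishes only on edge 1 or edge 2, and either edge would cut into the angle of $H$. So $C\ne0$ at a corner between two sides on $\partial H$.

By \eqref{edge}, the zeros in the interior of a non-null edge are simple. So are the zeros at its ends. Indeed, $\nabla C(P_1)=0$ requires $\cos b_1+\cos b_2=\cos b_1+\cos b_3=0$. If edge 3 is not null, the first equation gives $b_3\equiv\pi$ and the second then gives $b_1\equiv0$. This makes edge 3 null, a contradiction. Edge 2 is treated in the same way. By (F2), all sides of a given strict sign lie in one component.

\emph{Other components.} Any other component $\Omega$ of $\{C\ne0\}$ in $H\cap T$ has $C=0$ on $\partial\Omega$. By (F1), $1+3t^2\ge4$, so $t\ge1$. Consider the smaller hexagon $H'=\{|a_j-a_j(z)|<\delta\text{ for all }j\}\subset H$. By \eqref{gj}, $C>0$ on $H'\cap\overline T$, except at the vertices of $T$.

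If $\Omega$ missed $H'$, it would lie in the annulus of radii $\delta$ and $2\delta$ about $z$. The substitution $u=r^{-1/2}v$ in the radial equation shows that this annulus has
\[
\lambda_1\ge(\pi^2-\tfrac14)/\delta^2>8t^2>1+3t^2,
\]
contradicting (F1). So $\Omega$ is positive and contains the convex set $H'\cap T$. Since $C=0$ on $\partial\Omega$, we must have $H'\subset T$, which means $a_j(z)\ge\delta$ for all $j$. Conversely, under this condition no side is positive and $C(z)>0$, so there is exactly one such $\Omega$.

This proves (b) and (c). The negative set in each polygon is connected and contains its sides on $\partial H$. Since $T$ is connected, these sets join those in the triangles to form one component. That component is absent exactly when $T$ lies in one hexagon and has no negative side. This proves (a). \qed
\end{pf}

Call $\{C<0\}$ the \emph{sea} of the cell, and call the components in (b) \emph{islands}. By \eqref{CS}, a point of an edge where $C>0$ belongs to the sea of the adjacent cell. Every nodal domain is therefore an island or contains a sea.

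Form a graph whose vertices are the $n^2$ cells of $\cal D$. Whenever (c) holds at a vertex of a cell, join the two neighbours across the edges that meet there. Let $\Gamma$ be the number of components of this graph. A cell with an empty sea is an isolated vertex, so
\begin{equation}
\nu^c_{m,n}=\Gamma+N_+-N_-,
\label{split}
\end{equation}
where $N_+$ counts the islands and $N_-$ counts the empty seas.

The substitution $m\mapsto m+3n$ sends $t$ to $t+2$. By \eqref{b}, it fixes each $b(P_j)$ modulo $2\pi\Z^3$. The substitution $m\mapsto n-m$ sends $t$ to $-t$, and sends $b(P_j)$ to $-b(P_j)$ modulo $2\pi\Z^3$. Neither changes the rhombus condition in (c). Thus, for fixed $n$,
\begin{equation}
\Gamma\ \text{ depends only on }\ \pm t \bmod 2.
\label{inv}
\end{equation}

\begin{lemma}\label{lattice}
If $m>2n$, then $N_+=\tau(m-2n)$ and $N_-=0$. If $m<2n$, then $N_+=0$ and $N_-=\mu(m,n)$.
\end{lemma}
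\begin{pf}
Let $L=\{w\in\Z^3:\sum w_j=0\}$, and let $L_0$ be its sublattice of index 3 on which $w_1\equiv w_2\pmod3$. As $z$ runs over the centres of a cell, the vector $w_j=(b_{j+1}(z)-b_{j+2}(z))/2\pi$ runs once over $L_0$. By \eqref{bdiff},
\[
a_j(z)=\delta\Big(1+\frac{2s_j}{n}\Big),\qquad s_j=-n-(m+n)\epsilon k_j-nw_j,\qquad \sum_js_j=m-2n.
\]
Islands correspond to $s_j\ge0$ for all $j$. Empty seas correspond to $-n\le s_j\le0$ for all $j$.

We count in the plane modulo the periods $\pi L_0$. This torus consists of six reflected copies of $\cal D$, each with the same $N_\pm$. Fix $\epsilon$ and an integer vector $s$ with sum $m-2n$. Since $\gcd(n,m+n)=1$, there is a solution $(k,w)$ with $\sum k_j=-\epsilon$ and $w\in L$. It is unique up to adding $(n\gamma,-\epsilon(m+n)\gamma)$ with $\gamma\in L$, which gives three solutions modulo periods.

If $3\nmid m+n$, exactly one of the three has $w\in L_0$. If $3\mid m+n$, all three do when $s_1\equiv s_2\pmod 3$, and none does otherwise. There are two values of $\epsilon$. Hence $N_\pm$ is one third of the number of admissible $s$ in the first case. In the second case, it is the number of admissible $s$ with $s_1\equiv s_2\pmod 3$.

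There are $\binom{M+2}{2}$ non-negative triples with sum $M$. If $3\nmid M$, cyclic permutation shows that $s_1-s_2$ is equidistributed modulo 3. If $3\mid M$, averaging the generating function over the cube roots of unity shows that $\frac13\big(\binom{M+2}{2}+2\big)$ of the triples have $s_1\equiv s_2$. This gives $N_+=\tau(m-2n)$ when $m>2n$.

For $N_-$, apply the same count to $-s$, whose sum is $2n-m$. If $m<n$, we must remove the three disjoint sets on which some $-s_j\ge n+1$. Each is a translate of the set of non-negative triples with sum $n-m-1$. Together they contribute $\binom{n-m+1}{2}$, plus 2 when both $m+n$ and $n-m-1$ are divisible by 3. This gives \eqref{mu}. \qed
\end{pf}

Equations \eqref{split} and \eqref{inv} and Lemma~\ref{lattice} give
\[
\nu^c_{m,n}-\tau(m-2n)=\Gamma=\nu^c_{m',n}+\mu(m',n).
\]
With \eqref{sym}, this is \eqref{rec}. Two cases remain. For $n=1$ there is one cell, so $\Gamma=1$. For $n=2$ and $m\equiv1\pmod6$, we have $b(P_j)\in2\pi\Z^3$ at all three vertices of the central cell. The three outer cells are then joined, so $\Gamma=2$. This proves Theorem~\ref{main}(ii).

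For example, the recursion gives $\nu^c_{3,1}=2$, $\nu^c_{5,2}=4$ and $\nu^c_{7,3}=6$, and then $\nu^c_{24,7}=22+16+6=44$, as tabulated in \cite{sj2}. The values $\nu^c_{7,2}=6$ and $\nu^c_{21,2}=60$ agree with \cite{sj1}.

\subsubsection{The $30^\circ$--$60^\circ$--$90^\circ$ hemiequilateral triangle}\label{s:hemi}

Now let $m>2n$, so that $t>1$. We shall show that replacing $m$ by $m+3n$ creates one new domain at each edge of each cell and preserves all other connections.

The \emph{fine lines} $b_j\in\pi\Z$ cut the plane into \emph{fine triangles}, each with side $2\pi/3t$ and $\lambda_1=12t^2$. A \emph{piece} is a non-empty intersection of an open fine triangle with $T$.

\begin{lemma}\label{piece}
On each open side of a piece, $S$ is positive, negative or identically zero. Each of the sets $\{S>0\}$ and $\{S<0\}$ in the piece is connected, and is non-empty exactly when some side has that sign.
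\end{lemma}
\begin{pf}
On a fine triangle, $|\sin b_j|=\sin c_j$, where $c_j=\pm b_j+\text{const}>0$ and $\sum c_j=\pi$. If the three terms of $S$ have the same sign, there is nothing to prove. Otherwise, after permuting the indices and changing the overall sign,
\[
S=\sin a_1\sin c_1+\sin a_2\sin c_2-\sin a_3\sin c_3,\qquad c_j=t(a_{j+1}-a_{j+2})+\text{const}.
\]
The possible sides are listed below in cyclic order. On each side, $S$ has the sign of the entry beneath it, and each entry is constant throughout the piece.
\[
\begin{array}{c|c|c|c|c|c}
a_3=0&c_3=0&a_1=0&c_1=0&a_2=0&c_2=0\\ \hline
1&1&c_2-c_3+3ta_1&a_2-a_3-c_1/t&c_1-c_3-3ta_2&a_1-a_3+c_2/t
\end{array}
\]
If both $c_1=0$ and $a_2=0$ occur, evaluating each entry on the other side shows that both are negative. The boundary thus consists of at most four arcs of constant sign, namely $(a_3,c_3)$, $(a_1)$, $(c_1,a_2)$ and $(c_2)$. The first of these is positive.

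Suppose that the sides of some strict sign were not consecutive. Then all four arcs would occur, and the second and fourth would be non-positive. This forces $c_2<c_3$ where $a_1>0$, and $a_1<a_3$ where $c_2>0$. The first arc would then be absent, a contradiction.

On a side $a_j=0$, the function $S$ is a constant times $\sin a_{j+1}$ times either $\sin(c_j/2)$ or $\cos(c_j/2)$. The same holds with $a$ and $c$ interchanged. A zero at a corner between two non-zero sides is therefore simple, unless the corner is a vertex of both triangles. In that case, the zero has order at most two and the angle is $\pi/6$. By (F2), all sides of a given strict sign lie in one component. Since $12t^2>1+3t^2$, (F1) excludes any other component. \qed
\end{pf}

\emph{Normalisation.} By \eqref{b}, $\beta_j\in2\pi\Z$ exactly when $3n$ divides $(m+n)(k_{j+1}-k_{j+2})$. For $\alpha=1$, this says that the $j$th altitude of the cell lies on the line $x_1=x_2$. For $\alpha=3$, it says that this altitude lies on one of the three altitudes of $\cal D$. The function $\psi^s$ vanishes on these $\alpha$ lines, and we cut the cells along them.

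We may add multiples of $2\pi$ to the $b_j$. We may also replace $(a_1,a_2,a_3;b_1,b_2,b_3)$ by $(a_2,a_1,a_3;-b_2,-b_1,-b_3)$, which preserves the first formula in \eqref{b} and changes the sign of $S$. In this way, every cell or part of a cut cell takes the form
\[
T^*=T\cap\{b_j>0\text{ whenever }\beta_j=0\},\qquad \beta_j\ge0,\quad \beta_1+\beta_2+\beta_3=2\pi.
\]
Edge 3 bounds $T^*$, wholly or in half, exactly when $\beta_2>0$.

We use $b$ as the coordinate on the plane $\sum b_j=2\pi$. Then $P_j=\beta+\frac t2v_j$, where
\[
v_1=(0,-2\pi,2\pi),\qquad v_2=(2\pi,0,-2\pi),\qquad v_3=(-2\pi,2\pi,0).
\]
Replacing $m$ by $m+3n$ leaves the normalised $\beta$ fixed and moves each $P_j$ by $v_j$.

On edge 3, the difference $b_1-b_2$ equals $W_3=\beta_1-\beta_2+t\pi>-\pi$, and it is smaller than $W_3$ in $T$. Define the integer $R_3\ge0$ by
\[
(2R_3-1)\pi<W_3\le(2R_3+1)\pi.
\]
Replacing $m$ by $m+3n$ increases each $R_j$ by one.

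\emph{Bands.} The plane is tiled by the fine triangle $F=\{b_1,b_2,b_3<\pi\}$ and the three sectors $V_j=\{b_{j+1}<\pi<b_{j+2}\}$. Since $t>1$, we have $P_j\in V_j$. Let $V_j^k$ be the part of $V_j$ where $k\pi<b_j<(k+1)\pi$. Group the fine triangles into the \emph{bands}
\[
B^0=F\cup V_1^0\cup V_2^0\cup V_3^0,\qquad B_j^k=V_{j+1}^{k}\cup V_{j+2}^{-k}\quad(k\ge1),
\]
and put $B_j^0=B^0$. Thus $B^0$ has three arms, while $B_j^1,B_j^2,\dots$ are nested V-shaped strips opening towards edge $j$.

For a fine triangle in $V_j$, call its side on which $b_j$ is constant the \emph{rail}, and call its other two sides \emph{rungs}. All three sides of $F$ are rungs. Triangles sharing a rung lie in the same band. Triangles sharing a rail lie in bands whose indices $k$ differ by one.

On a line $b_j=k\pi$, we have
\[
S=\big(\sin a_{j+1}-(-1)^k\sin a_{j+2}\big)\sin b_{j+1}.
\]
For even $k$, the first factor has the sign of $a_{j+1}-a_{j+2}=(k\pi-\beta_j)/t$. Therefore, on this line within $T^*$,
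\begin{equation}
\operatorname{sgn}S=\operatorname{sgn}\sin b_{j+1}\ \text{ if }k\ge1,\qquad \operatorname{sgn}S=\operatorname{sgn}\sin b_{j+2}\ \text{ if }k\le1.
\label{rule}
\end{equation}
It follows that $S$ has the sign $(-1)^k$ on every rung of $B_j^k$.

Take a point of $B_j^k$ where $S\ne0$. Assign it to $B_j^k$ if $S$ has the sign $(-1)^k$ there. Otherwise, assign it to the band across the rail of its fine triangle. The second case does not arise in $F$, where $S>0$. The assignments agree across rungs and rails, and $S$ vanishes at the vertices of the fine triangles. Hence each component of $\{S\ne0\}$ in $T^*$ is assigned to a single band.

\begin{lemma}\label{bands}
Among the components that meet a fine line in $T^*$, exactly one is assigned to $B^0$. Exactly one is assigned to each $B_j^k$ for which edge $j$ bounds $T^*$ and $1\le k\le R_j$. There are no others.
\end{lemma}
\begin{pf}
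On $B_3^k$ with $k\ge1$, we have $b_1>k\pi$ and $b_2<(1-k)\pi$. So this band misses $T^*$ if $\beta_2=0$ or $k>R_3$.

Otherwise, consider the rung that joins its two arms. On this rung, $b_3=\pi$ and $|b_1-b_2-2k\pi|<\pi$. Along the chord $b_3=\pi$ of $T$, the difference $b_1-b_2$ runs from $W_3$ down to
\[
\beta_1-\beta_2-2t\pi+3|\pi-\beta_3|<3\pi.
\]
The rung therefore meets $T$, and hence $T^*$. Each arm meets $T^*$ in a convex set, which is a chain of pieces joined by rungs. By Lemma~\ref{piece}, all points of fine lines assigned to $B_3^k$ lie in one component.

The band $B^0$ is the union of the three convex sets $\{0<b_j<\pi,\ b_{j+1}<\pi\}$, each of which contains $F$. The same argument applies once we know that a side of $F$ meets $T^*$. If $\beta\notin\overline F$, say $\beta_2>\pi$, the open segment from $\beta$ to $P_1$ contains the point $(\beta_1,\pi,\pi-\beta_1)\in\overline F$. So $T$ meets $F$ in every case. Since $P_1\in V_1$, the cell is not contained in $F$, and it therefore meets an open side of $F$. All $b_j$ are positive there, so this side meets $T^*$. \qed
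\end{pf}

\emph{The remaining components.} Call a component that meets no fine line in $T^*$ a \emph{cap}. A cap lies in one piece. By Lemma~\ref{piece}, that piece has a side of the same sign, say on edge 3, and $S$ must vanish at both ends of this side. By \eqref{edge}, the zeros on a non-null edge 3 are its endpoints and the points with $b_3\in2\pi\Z$. A closed fine triangle meets only one line $b_3\in2\pi\Z$. Hence the piece has some $P_j$ as a vertex.

A piece at $P_j$ lies in $V_j$. It does not reach the opposite edge, because $2\pi/3t$ is less than the height $\pi$ of $T$. Translation by $v_j$ therefore carries the pieces at $P_j$ onto the corresponding pieces for $m+3n$. By \eqref{edge} and \eqref{rule}, it preserves the signs of all their sides. By Lemma~\ref{piece}, it gives a bijection of the caps.

Thus every component for $m$ has a \emph{successor} for $m+3n$, which is either the translated cap or the component of Lemma~\ref{bands} with the same band. In addition, there is one new component, assigned to $B_j^{R_j+1}$, for each edge $j$ that bounds $T^*$.

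\emph{Gluing the cells.} Suppose that edge 3 is not null. Its zeros divide it into intervals $J_r=\{2r\pi<b_3<2(r+1)\pi\}$. The central interval $J_0$ contains the midpoint of the edge. On a half-edge, $J_0$ ends at the midpoint and only $r\ge0$ occurs. Let $J'_r$ denote the intervals for $m+3n$. Then
\begin{equation}
J_r+v_1\subset J'_{r+1}\quad(r\ge0),\qquad J_r+v_2\subset J'_{r-1}\quad(r\le0),
\label{shift}
\end{equation}
where the second family is omitted for a half-edge. Every $J'_r$ with $r\ne0$ arises in this way.

We claim that \eqref{shift} takes an interval bordering a component to an interval bordering its successor. We have already seen that it preserves the property of bordering a cap. For the other components, we must check that the assigned band is preserved. Translation by $v_j$ preserves the assignment of edge points in $V_j$. There are three cases.
\begin{itemize}
\item For $r\ge0$, the interval $J_r$ contains points with $b_3>\pi$. These lie in $V_1$, because $W_3>-\pi$.
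\item For $r<0$, it contains points near $P_2$ or points with $b_3\le-\pi$. These lie in $V_2$.
\item The point of $J_0$ with $b_3=\pi$ lies on a rung of $B_3^{R_3}$, and so does its translate by $v_2$.
\end{itemize}
This proves the claim. The last case, applied to $m+3n$, also shows that $J'_0$ borders the new component.

The correspondence \eqref{shift} moves each interval one place away from the midpoint, so it is the same when seen from either side of the edge. Successors are therefore glued exactly as their predecessors were. The two new components at an interior edge are glued to each other and to nothing else. The new component at a null edge is a domain by itself.

Each edge or half-edge thus contributes exactly one new domain. There are $\frac32n(n+1)$ edges in $\overline{\cal D}$, and each of the $\alpha$ cutting lines bisects $\lceil n/2\rceil$ of them. Hence
\[
2\,\Delta_{3n}\nu^s_{m,n}=\tfrac32n(n+1)+\alpha\lceil n/2\rceil,
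\]
which proves Theorem~\ref{main}(iii). Table~\ref{tab} compares the result with the earlier estimate.

\begin{table}[h]
\centering
\begin{tabular}{l|cccccc}
\hline
$n$&1&2&3&4&5&6\\ \hline
$\Delta_{3n}\nu^s_{m,n}$ from \eqref{hemi}, $\alpha=1$&2&5&10&16&24&33\\
Estimate $n^2+1$ of \cite{sj2}&2&5&10&17&26&37\\ \hline
\end{tabular}
\caption{The first difference for the non-tiling states of the hemiequilateral triangle. The counts tabulated in \cite{sj2} have $n=2$ and $n=3$, where the two rows agree.}
\label{tab}
\end{table}

\section{Conclusions}

The difference equations for the three non-separable integrable triangles have been proved, with exact constants. For the right-angled isosceles triangle and the symmetric equilateral modes, they form one step of a Euclidean algorithm that determines the whole count. The terms left undetermined in \cite{sj1,sj2} are the contributions of the later steps.

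For the hemiequilateral triangle, we have found the increment in each class of $m$ modulo $3n$, but not a formula for the initial value. We have also not decided whether the limit law of Theorem~\ref{limit} is singular. All the results concern the standard bases \eqref{iso} and \eqref{equi}, and not arbitrary superpositions within a degenerate level.

\appendix
\section{The limiting distribution of the nodal count}

We prove Theorem~\ref{limit}. In the variables $p=m-n$ and $n$, the steps of Lemma~\ref{steps} extend to all real $p,n\ge0$ as the map
\[
{\cal M}(p,n)=\begin{cases}(p-2n,\ n),&p\ge2n,\\ (2n-p,\ p-n),&n<p<2n,\\ (p,\ n-p),&p\le n.\end{cases}
\]
Put $\phi(p,n)=\max\{0,(2n-p)(p-n)\}$ and $(p_i,n_i)={\cal M}^i(p,n)$. Define
\begin{equation}
Q(p,n)=\frac{pn}{4}+\frac12\sum_{i\ge0}\phi(p_i,n_i),\qquad
\xi(\vartheta)=\frac8\pi\,Q(\cos\vartheta-\sin\vartheta,\ \sin\vartheta),\quad 0\le\vartheta\le\frac\pi4.
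\label{profile}
\end{equation}

\emph{Bounds.} No step increases the product $pn$. The middle step replaces it by $\phi(p,n)\le(3-2\sqrt2)pn$, with equality on the invariant ray $p=\sqrt2\,n$. Summing a geometric series gives
\[
\tfrac14\,pn\le Q(p,n)\le\tfrac{\sqrt2}{4}\,pn,
\]
and the upper bound is attained on that ray. On the circle $m^2+n^2=1$, the product $pn$ takes its maximum $(\sqrt2-1)/2$ on the same ray, where $\vartheta=\pi/8$. Hence $\min\xi=0$ and $\max\xi=(2-\sqrt2)/\pi$.

\emph{Continuity.} At $p=n$ and at $p=2n$, both adjacent branches of $\cal M$ map to the axes. So if a continuous function vanishes on the axes, its composition with $\cal M$ has the same two properties. In particular, $p_in_i$ and $\phi(p_i,n_i)$ are continuous.

Each step lowers $p+n$ by at least $\min(p,n)$, so $p_in_i$ decreases to zero. By Dini's theorem, it does so uniformly on compact sets. The tail of the series in \eqref{profile} is at most $p_in_i$. Thus $Q$ is continuous.

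\emph{Convergence.} For a non-tiling state, Eq.~\eqref{closed} reads
\[
\nu_{m,n}=Q(m-n,n)+\tfrac14(m+n+\kappa),\qquad \kappa<n.
\]
The function $Q$ is homogeneous of degree two. The map $(p,n)\mapsto(2n,p)$ commutes with $\cal M$ and doubles both $pn$ and $\phi$, so $Q(2n,p)=2Q(p,n)$. Thus $Q$ obeys both tiling rules. It follows that, for every state,
\[
0\le\nu_{m,n}-Q(m-n,n)\le2m\gcd(m,n).
\]
For each $\eta>0$, the states with $\gcd(m,n)\ge\eta m$ lie on finitely many rays and so have density zero.

Counting lattice points shows that the index of $(m,n)$ satisfies $j\sim\frac\pi8(m^2+n^2)$. It also shows that $\vartheta=\arctan(n/m)$ becomes uniformly distributed on $[0,\pi/4]$ in the spectral window. Hence $\nu_j/j$ converges in law to $\xi(\vartheta)$. Since $\xi$ is continuous, the support of this law is $[\min\xi,\max\xi]$.

\emph{Absence of atoms.} Suppose that there is an atom. Then $Q$ agrees with a quadratic form on a subset $Z$ of positive measure of the segment $\Sigma=\{p+n=1,\ p,n\ge0\}$. Choose a density point of $Z$ with $p/n$ irrational. The inverse branches of $\cal M$ are
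\[
\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&2\\1&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
Let $A_i$ be the product of the first $i$ inverse branches along the orbit of the chosen point. The orbit cannot stay for ever in the first branch, or for ever in the third. So for infinitely many $i$, the product of the last two factors of $A_i$ has positive entries. Along this subsequence, the two column sums of $A_i$ have bounded ratio and tend to infinity.

The map of $\Sigma$ induced by $A_i$ has derivative of modulus $\|A_i(p,n)\|_1^{-2}$. It therefore sends $\Sigma$, with bounded distortion, onto intervals that shrink to the density point. Consequently, the preimages of $Z$ fill a proportion of $\Sigma$ that tends to one.

By \eqref{profile}, $Q\circ A_i-Q$ is a quadratic form. Hence $Q$ agrees with some quadratic form on each of these preimages. For large $i$, any two of the preimages share infinitely many points, so the forms coincide. By continuity, $Q$ is itself a quadratic form. As it vanishes on both axes, it is a multiple of $pn$. But $Q/pn$ equals $1/4$ at $p=n$ and $\sqrt2/4$ at $p=\sqrt2\,n$. This contradiction completes the proof. \qed

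\begin{thebibliography}{99}
\bibitem{bgs} G. Blum, S. Gnutzmann, U. Smilansky, Nodal domains statistics: a criterion for quantum chaos, Phys. Rev. Lett. 88 (2002) 114101.
\bibitem{abfg} A. Aronovitch, R. Band, D. Fajman, S. Gnutzmann, Nodal domains of a non-separable problem---the right-angled isosceles triangle, J. Phys. A 45 (2012) 085209; arXiv:1110.1521.
\bibitem{jbj} M. Jain, B. Bamal, S. R. Jain, Limit distribution of the nodal domain number for the right-isosceles triangle billiard, Teoret. Mat. Fiz. 207 (2021) 99--103.
\bibitem{sj1} R. Samajdar, S. R. Jain, Nodal domains of the equilateral triangle billiard, J. Phys. A 47 (2014) 195101; arXiv:1401.5911.
\bibitem{sj2} R. Samajdar, S. R. Jain, A nodal domain theorem for integrable billiards in two dimensions, Ann. Phys. 351 (2014) 1; arXiv:1404.5269.
\bibitem{msj} N. Manjunath, R. Samajdar, S. R. Jain, A difference-equation formalism for the nodal domains of separable billiards, arXiv:1604.06729.
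\bibitem{rmp} S. R. Jain, R. Samajdar, Nodal portraits of quantum billiards: domains, lines, and statistics, Rev. Mod. Phys. 89 (2017) 045005.
\bibitem{pss} L. Polterovich, E. Shelukhin, V. Stojisavljevi\'c, Persistence modules with operators in Morse and Floer theory, Mosc. Math. J. 17 (2017) 757--786.
\bibitem{pps} I. Polterovich, L. Polterovich, V. Stojisavljevi\'c, Persistence barcodes and Laplace eigenfunctions on surfaces, arXiv:1711.07577.
\bibitem{bh} P. B\'erard, B. Helffer, Dirichlet eigenfunctions of the square membrane: Courant's property, and A. Stern's and \AA. Pleijel's analyses, in: Analysis and Geometry, Springer Proc. Math. Stat. 127, 2015.
\bibitem{cheng} S.-Y. Cheng, Eigenfunctions and nodal sets, Comment. Math. Helv. 51 (1976) 43--55.
\bibitem{romik} D. Romik, The dynamics of Pythagorean triples, Trans. Amer. Math. Soc. 360 (2008) 6045--6064.
\end{thebibliography}
\end{document}
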